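\documentstyle[prb,eqsecnum,aps]{revtex}
\begin{document}
\title{The Lieb-Schultz-Mattis $1/N$ Bound without a Conserved Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
\begin{abstract}
We consider translation invariant spin rings whose sites carry a projective
representation of order $m$ of an arbitrary group, which may be finite and may
contain time reversal. We prove that at least $m$ levels lie within $O(1/N)$ of
the ground state energy, where $N$ is the length of the ring. Both the rate and
the number of levels are optimal. As an application, an $(m^2-1)$ parameter
family of anisotropic deformations of the $SU(m)$ chain has $m$ such levels for
all values of the couplings.
\end{abstract}
\draft

\section{Introduction}
The spin-$1/2$ XYZ ring
\begin{equation}
 H=\sum_{x=1}^N\sum_{l=1}^3 J_l\,\sigma_l(x)\sigma_l(x+1)
 \label{xyz}
\end{equation}
shows two different states of knowledge about low-lying levels.
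\begin{itemize}
\item[(1)]
 If $J_1=J_2$, the magnetization is conserved. A slow twist about the third
 axis produces a second level within $O(1/N)$ of the ground state.\cite{lsm,al}
 The construction extends to any conserved charge with fractional
 filling.\cite{oya} M\"utter\cite{muetter} applied it to anisotropic $SU(3)$
 and $SU(4)$ chains. For spin 1 he obtained a second low-lying state on a five
 parameter family, under an assumption on the filling.
\item[(2)]
 For generic couplings only a finite group of rotations survives, and there is
 no twist operator. Chen, Gu and Wen\cite{cgw} argued that a projective
 representation on each site still excludes a unique gapped ground state
 (see also Refs.~\onlinecite{wpvz,yo}). This was proved by Ogata and
 Tasaki\cite{ot} and, for general finite groups, by Ogata, Tachikawa and
 Tasaki.\cite{ott} It has been extended to other anomalies and to long-range
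 forces.\cite{ks,zc} These proofs work on the infinite chain, through the area
 law and the split property.\cite{area,matsui} They give no rate for the gap
 of a finite ring.
\end{itemize}

The closest finite-size result known to us is Levin's bound
$O(N^{-1/2+\alpha})$, for every $\alpha>0$, on the gap of Kramers-Wannier
self-dual chains.\cite{levin} The exponent $1/2$ arises because his argument
controls the correlations of two large regions only at separations of order
$\Delta^{-2}$, up to logarithms, where $\Delta$ is the gap. We are led to the
question: ``Does the $1/N$ bound survive when all continuous symmetry is lost,
and for how many levels?''

We answer it in the following setting. The ring has $N$ sites of dimension
$d\geq2$, and
\begin{equation}
 H=\sum_{x=1}^N h_x,\qquad \|h_x\|\leq J,\qquad \Lambda=J(\log_2d)^2 ,
\end{equation}
where $h_x$ acts on the sites $x,\dots,x+r$, with $1\leq r<N$ and $J>0$. The
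eigenvalues, counted with multiplicity, are $E_0\leq E_1\leq\dots$. Two
symmetries are assumed:
\begin{itemize}
\item[(1)] $H$ commutes with the translation $T$ by one site.
\item[(2)] $H$ commutes with $U_g=u_g^{\otimes N}$ for all $g$ in a group $G$.
 The $u_g$ are unitary or antiunitary, and $u_gu_h=\omega(g,h)u_{gh}$ with
 phases $\omega(g,h)$.
\end{itemize}
The multiplier $\omega$ is called trivial if there are phases $c_g$ with
$\omega(g,h)=c_gc_h^{(g)}/c_{gh}$. Here $c^{(g)}=c$ for unitary $u_g$, and
$c^{(g)}=\bar c$ otherwise. The {\it order} $m$ is the least positive integer
for which $\omega^m$ is trivial. If the operators $u_g^{\otimes n}$ leave a
ray invariant, their eigenvalues trivialize $\omega^n$, so that $m$ divides
$n$. The totally antisymmetric vector shows that $m$ divides $d$.

{\bf Theorem 1.} {\it There is a constant $C(m,r)$, depending only on $m$ and
$r$, such that for every $N$}
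\begin{equation}
 E_{m-1}-E_0\leq C(m,r)\,\frac{\Lambda}{N}.
 \label{main}
\end{equation}
{\it If $m>1$, the first gap obeys the explicit bound}
\begin{equation}
 E_1-E_0\leq 1.2\times10^7\,r^4\,\frac{\Lambda}{N}.
 \label{first}
\end{equation}

The bound (\ref{main}) follows from a divisibility rule for isolated groups of
levels.

{\bf Theorem 2.} {\it For all $q,r\geq1$ there is $\varepsilon(q,r)>0$ with the
following property. If $q<d^N$ and}
\begin{equation}
 E_{q-1}-E_0+\frac{\Lambda}{N}\leq\varepsilon(q,r)\,(E_q-E_0),
 \label{band}
\end{equation}
{\it then $m$ divides $q$.}

Indeed, (\ref{band}) must fail for $q=1,\dots,m-1$, and iterating the reversed
inequalities gives (\ref{main}).

The paper is organized as follows. In Sec.~II we show that a gap $\Delta$
decouples two regions at a separation of order $1/\Delta$. In Sec.~III we use
this to reassemble the ground state on rings of two consecutive lengths, which
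proves (\ref{first}). Sec.~IV compares the results with what is known for the
XYZ and $SU(m)$ chains. In Sec.~V we extend the argument to $q$ levels and
prove Theorem 2. The Appendix lists the properties of the Bures distance $b$
that we use.

\section{Decoupling at a separation of order $1/\Delta$}
No symmetry is needed in this section. We first compare a ring with the
infinite chain obtained by unrolling it, and then apply the comparison to a
folded copy of $H$.

The trial states below are the finitely correlated states of Fannes,
Nachtergaele and Werner.\cite{fnw} Sharing a cost among many cuts is a device
from the area law of Arad, Kitaev, Landau and Vazirani.\cite{aklv} Estimates
of the type (\ref{strip}) belong to the same circle of ideas (see also
Ref.~\onlinecite{area2d}), and we claim no novelty for that step. A comparison
of different lengths through a transfer operator in the space direction
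underlies the recent proof of the spin-1 Haldane gap.\cite{haldane}

\subsection{Unrolling a ring}
Consider a ring of $p\geq3$ sites with finite dimensional spaces ${\cal H}_x$
and Hamiltonian
\begin{equation}
 K=\sum_{x=1}^p(o_x+k_x).
\end{equation}
The one-site terms $o_x$ are arbitrary Hermitian operators. The Hermitian term
$k_x$ acts on the sites $x$ and $x+1$ and has norm at most $J'$. On site $x$
it acts only on a tensor factor of dimension at most $d'$, where $d'\geq2$.

Repeating the sites periodically gives an infinite chain. A state $\Omega$ of
that chain is called periodic if it is invariant under the shift by $p$. Its
energy per period is $e(\Omega)=\sum_{x=1}^p\Omega(o_x+k_x)$.

{\bf Lemma 1.} {\it For every density matrix $\rho$ on the ring there is a
periodic state $\Omega$ with the same one-site marginals and}
\begin{equation}
 e(\Omega)\leq{\rm Tr}\,\rho K+\kappa,\qquad
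 \kappa=\frac{11J'\lambda^2}{p},\qquad\lambda=\log_2d' .
\end{equation}

{\it Proof.} If $p<4\lambda$, a product of copies of $\rho$ will do. It
changes the energy of one bond only, by at most $2J'<\kappa$. So assume
$p\geq4\lambda\geq4$. Let $\psi$ be a normalized ground state of $K$, with
energy $E$. In steps (1)--(4) we find a periodic state with
$e(\Omega)\leq E+\kappa$. Step (5) restores the marginals.

(1) {\it A variational problem.} Take auxiliary spaces ${\cal K}_x$, indexed
cyclically, and linear maps
$Q_x=\sum_i|i\rangle\otimes Q_x^i$ from ${\cal K}_x$ to
${\cal H}_x\otimes{\cal K}_{x+1}$. Put
\begin{equation}
 \Phi(Q)=\sum_{i_1,\dots,i_p}{\rm Tr}\,(Q_p^{i_p}\cdots Q_1^{i_1})\,
 |i_1\dots i_p\rangle,\qquad F(Q)=\langle\psi|\Phi(Q)\rangle .
\end{equation}
We measure $Q_x$ in the Schatten norm $\|Q_x\|_p=({\rm Tr}|Q_x|^p)^{1/p}$,
whose exponent is the number of sites. Let $M_D$ be the maximum of $|F|$ under
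the constraints $\|Q_x\|_p=1$ and $\dim{\cal K}_x\leq D$. By H\"older's
inequality, every coefficient of $\Phi(Q)$ then has modulus at most one. Hence
\begin{equation}
 0<M_1\leq M_2\leq\dots,\qquad M=\lim_{D\to\infty}M_D<\infty .
\end{equation}

Fix a maximizer with $F(Q)=M_D$. Write its polar decomposition as
$Q_x=V_x\sigma_x^{1/p}$, where $\sigma_x$ is a density matrix on ${\cal K}_x$.
As a linear function of $Q_x$, $F$ has norm $M_D$ and attains it at the
maximizer. The equality case of H\"older's inequality determines this
function. If $Q_x$ alone is replaced by any map $Y$, then
\begin{equation}
 F(Q_x\to Y)=M_D\,{\rm Tr}\,(\sigma_x^{1-1/p}V_x^\dagger Y).
 \label{stat}
\end{equation}

(2) {\it The periodic state.} Let $\eta_x=V_x\sigma_xV_x^\dagger$. For any
operator $\Gamma$ on ${\cal K}_{x+1}$, the replacements
$Q_x\to(1\otimes\Gamma)Q_x$ and $Q_{x+1}\to Q_{x+1}\Gamma$ give the same
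vector $\Phi$. By (\ref{stat}),
${\rm Tr}\,\eta_x(1\otimes\Gamma)={\rm Tr}\,\sigma_{x+1}\Gamma$, that is,
\begin{equation}
 {\rm Tr}_{{\cal H}_x}\eta_x=\sigma_{x+1}.
 \label{cons}
\end{equation}
We may therefore shrink each ${\cal K}_x$ to the support of $\sigma_x$. Then
$\sigma_x$ is invertible and $V_x$ is an isometry. By (\ref{cons}), the
density matrices
\begin{equation}
 {\rm Tr}_{{\cal K}_{y+1}}\,
 (V_y\cdots V_x\,\sigma_x\,V_x^\dagger\cdots V_y^\dagger)
\end{equation}
on the intervals $[x,y]$ are consistent. They define a periodic state
$\Omega_D$. From (\ref{stat}) we get
\begin{equation}
 \langle\psi|o_x\Phi(Q)\rangle=M_D\,\Omega_D(o_x).
 \label{site}
\end{equation}

(3) {\it The bond terms.} Fix $x$ and abbreviate $V=V_{x+1}$,
$\sigma=\sigma_{x+1}$ and $\eta=\eta_x$. Let $a$ act on site $x$ and $a'$ on
site $x+1$, both with norm at most one. We decompose
\begin{equation}
 a'Q_{x+1}=Q_{x+1}\Gamma+Q^\perp,\qquad
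 \Gamma=\sigma^{-1/p}V^\dagger a'V\sigma^{1/p},\qquad
 Q^\perp=(1-VV^\dagger)\,a'Q_{x+1}.
\end{equation}
Moving $\Gamma$ to the neighbouring tensor and using (\ref{stat}) gives
\begin{equation}
 \langle\psi|(a\otimes a')\Phi(Q)\rangle
 =M_D\,{\rm Tr}\,\eta(a\otimes\Gamma)+\beta,\qquad
 \beta=F(Q_x\to aQ_x,\;Q_{x+1}\to Q^\perp).
 \label{bond}
\end{equation}

We claim that $\beta\to0$ as $D\to\infty$. Double the space ${\cal K}_{x+1}$,
and for $s,t>0$ use the tensors
\begin{equation}
 Q_x'=\left(\begin{array}{c}Q_x\\ s\,aQ_x\end{array}\right),\qquad
 Q_{x+1}'=\left(\,Q_{x+1},\;t\,e^{i\phi}Q^\perp\right).
\end{equation}
For a suitable phase $\phi$ they give $F(Q')=M_D+st|\beta|$. Since
$Q_x'^\dagger Q_x'\leq(1+s^2)Q_x^\dagger Q_x$, we have
$\|Q_x'\|_p\leq(1+s^2)^{1/2}$. The maps $Q_{x+1}$ and $Q^\perp$ have
orthogonal ranges and $\|Q^\perp\|_p\leq1$, so $\|Q_{x+1}'\|_p^p\leq1+t^p$.
With $s=t^{p/2}$ it follows that $M_D+st|\beta|\leq M(1+t^p)$, or
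\begin{equation}
 |\beta|\leq(M-M_D)\,t^{-1-p/2}+M\,t^{p/2-1}.
\end{equation}
Letting first $D\to\infty$ and then $t\to0$ proves the claim, because $p>2$.

Each $k_x$ is a finite linear combination of products $a\otimes a'$, which we
choose independently of $D$. Define
\begin{equation}
 g_x(z)={\rm Tr}\,(\eta\,\sigma^{-z}\,\hat k\,\sigma^{z}),\qquad
 \hat k=(1\otimes V^\dagger)\,k_x\,(1\otimes V),
\end{equation}
where $\sigma$ now stands for $1\otimes\sigma$. Then $g_x(0)=\Omega_D(k_x)$.
Since $\langle\psi|K\Phi(Q)\rangle=EM_D$, Eqs.~(\ref{site}) and (\ref{bond})
yield
\begin{equation}
 E=\sum_{x=1}^p\left[\Omega_D(o_x)+g_x(1/p)\right]+o(1),\qquad D\to\infty .
 \label{energy}
\end{equation}

(4) {\it The error is of second order.} The function $g_x$ is entire and
bounded on vertical strips. It satisfies $\overline{g_x(z)}=g_x(-\bar z)$,
because $\hat k$ is Hermitian. We may trace out of $\eta$ the factor of
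${\cal H}_x$ on which $k_x$ does not act. Then $\eta$ is a state on a space of
dimension at most $d'$ times ${\cal K}_{x+1}$, with marginal $\sigma$. Every
such state obeys $\eta\leq d'\,(1\otimes\sigma)$. Therefore
\begin{equation}
 \|\sigma^{1/2}\eta\,\sigma^{-1/2}\|_1\leq
 \|1\otimes\sigma^{1/2}\|_2\,\|\eta^{1/2}\|_2\,
 \|\eta^{1/2}\sigma^{-1/2}\|\leq d' .
\end{equation}
Thus $|g_x|\leq J'd'$ for ${\rm Re}\,z=\pm1/2$, while $|g_x|\leq J'$ for
${\rm Re}\,z=0$. The three-lines theorem gives
\begin{equation}
 |g_x(z)|\leq J'\,d'^{\,2|{\rm Re}\,z|},\qquad|{\rm Re}\,z|\leq1/2 .
 \label{strip}
\end{equation}
On the circle $|z|=1/(2\lambda)$ this is at most $2J'$. So the $j$th Taylor
coefficient of $g_x$ is bounded by $2J'(2\lambda)^j$. On the real axis
${\rm Re}\,g_x$ is the even part of $g_x$. As $2\lambda/p\leq1/2$,
\begin{equation}
 |{\rm Re}\,g_x(1/p)-g_x(0)|\leq2J'\sum_{j\geq1}(2\lambda/p)^{2j}
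 \leq\frac{32}{3}\,\frac{J'\lambda^2}{p^2}.
\end{equation}
Summing over the $p$ bonds in the real part of (\ref{energy}), we obtain
$e(\Omega_D)\leq E+\kappa$ for large $D$.

(5) {\it The marginals.} The constant $\kappa$ does not depend on the one-site
terms. Apply the result to $K+\sum_xo_x'$, whose ground state energy is at
most its expectation in $\rho$. For all Hermitian one-site operators $o_x'$
this gives
\begin{equation}
 \min_\Omega\left\{e(\Omega)+\sum_{x=1}^p
 \left[\Omega(o_x')-{\rm Tr}\,\rho\,o_x'\right]\right\}
 \leq{\rm Tr}\,\rho K+\kappa .
\end{equation}
The expression in braces is continuous and affine in $\Omega$ and in $o'$. The
periodic states form a weak-$*$ compact convex set. By the minimax
theorem,\cite{sion} a single $\Omega$ satisfies the inequality for all $o'$.
Since $o'$ can be scaled at will, the square brackets vanish. This proves
Lemma 1.

\subsection{Folding the ring}
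We return to $H$. Suppose that $E_{q-1}<E_q$, let $P$ project onto the lowest
$q$ levels, and put
\begin{equation}
 w=E_{q-1}-E_0,\qquad\Delta=E_q-E_0 .
\end{equation}
An arc is a set of consecutive sites. For disjoint arcs $A,B$ and a state
$\Theta$ of two copies of the ring, let $\Theta_{A,B}$ be its marginal on the
arc $A$ of the first copy and the arc $B$ of the second.

{\bf Lemma 2.} {\it Let $A$ and $B$ be arcs of at least $r$ sites, separated
on both sides by at least $\ell\geq2r$ sites. For every unit vector $\varphi$
in the range of $P$, with marginal $\rho_{AB}$, there is a state $\Theta$
supported in the range of $P\otimes P$ such that}
\begin{equation}
 b(\rho_{AB},\Theta_{A,B})^2\leq\frac{4}{\Delta}
 \left(w+\frac{88\,r^4\Lambda}{\ell+1}\right).
 \label{lem2}
\end{equation}

{\it Proof.} Let $p=\lfloor\ell/r\rfloor+1$, so that $p\geq3$ and
$pr\geq\ell+1$. Partial traces do not increase $b$. We may thus enlarge $A$
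and $B$ until each of the two separating arcs consists of exactly $p-1$ blocks
of $r$ sites.

Form a new ring of $p$ sites. Site $0$ is $A\cup B$. For $1\leq j<p$, site $j$
consists of the $j$th block, counted from $A$, of both separating arcs. A term
$h_x$ meets at most two adjacent pieces, and each cut is crossed by $r$ terms.
So $H$ has the form of $K$, with $J'=2rJ$ and $d'=d^{2r}$. This gives
\begin{equation}
 \kappa=\frac{88\,r^3\Lambda}{p}\leq\frac{88\,r^4\Lambda}{\ell+1}.
\end{equation}
Let $\Omega$ be the periodic state which Lemma 1 assigns to $\varphi$.

No term of $H$ couples $A$ to $B$. The bond $(0,1)$ touches site $0$ only
through $A$, and the bond $(p-1,0)$ only through $B$. The unrolled chain
therefore falls apart into noninteracting copies $H^{(n)}$ of the original
ring. Copy $n$ consists of the part $A$ of site $np$, the next $p-1$ sites,
and the part $B$ of site $(n+1)p$. By periodicity,
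\begin{equation}
 \Omega(H^{(n)})=e(\Omega)\leq E_0+w+\kappa .
\end{equation}
Since $H\geq E_0+\Delta(1-P)$, we have
$\Omega(1-P^{(n)})\leq\delta$, where $\delta=(w+\kappa)/\Delta$. We may assume
$\delta<1/2$, as $b^2\leq2$ always holds.

Restrict $\Omega$ to the copies $1$ and $0$, project with $P\otimes P$, and
normalize. Call the result $\Theta$. The projection has probability at least
$1-2\delta$. By (\ref{gentle}), it moves the state by a distance with
$b^2\leq2-2\sqrt{1-2\delta}\leq4\delta$.

Finally, the arc $A$ of copy $1$ and the arc $B$ of copy $0$ together form the
single site $p$ of the unrolled chain. The marginal of $\Omega$ on that site
is $\rho_{AB}$. This proves Lemma 2.

For $q=1$ the only possible $\Theta$ is the product of two ground states.
Hence a unique ground state obeys
\begin{equation}
 b(\rho_{AB},\rho_A\otimes\rho_B)^2\leq
 \frac{352\,r^4\Lambda}{(\ell+1)\,\Delta},
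 \label{split}
\end{equation}
whatever the sizes of $A$ and $B$.

\section{The case of a single level}
In this section we prove (\ref{first}). We show that a symmetric state with
the property (\ref{split}) can be rebuilt on rings of lengths $n$ and $n+1$,
and that it is nearly pure on both. The rebuilding uses recovery maps from
approximate error correction,\cite{sw} in the manner of the entanglement
bootstrap.\cite{skk} With a view to Sec.~V, we allow the symmetries to be
approximate.

Fix $\ell\geq1$. For an arc $X$, let $X^+$ be $X$ enlarged by $\ell$ sites at
each end, and let $X^\circ$ be the complement of $X^+$. A one-site operator
that conjugates a state is understood to act on every site of that state.

{\bf Lemma 3.} {\it Let $\Psi$ be a unit vector, with marginals $\varrho_I$,
on a ring of $N\geq9\ell$ sites. Let each site carry a projective
representation $v_g$ by unitary or antiunitary operators. Put
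$\epsilon=1/60$, and assume:}
\begin{itemize}
\item[(a)] $b(\varrho_{X\cup X^\circ},\varrho_X\otimes\varrho_{X^\circ})
 \leq\epsilon$ {\it for all arcs with} $\ell\leq|X|\leq5\ell$.
\item[(b)] $b(v_g\varrho_Iv_g^{-1},\varrho_I)\leq\epsilon$ {\it for all $g$
 and all arcs with} $\ell\leq|I|\leq7\ell$.
\item[(c)] {\it For each integer $a$ there is a one-site unitary $\theta_a$,
 commuting with all $v_g$, such that}
 $b(\varrho_{I+a},\theta_a\varrho_I\theta_a^{-1})\leq\epsilon$ {\it for the
 arcs in} (b). {\it Here $I+a$ is identified with $I$ by translation.}
\end{itemize}
{\it Then the multiplier of $v$ is trivial.}

{\it Proof.} Let $n=8\ell$ or $n=8\ell+1$. It suffices to find a ray invariant
under all $v_g^{\otimes n}$ in both cases. The order of the multiplier then
divides two consecutive integers.

(1) {\it Closing a new ring.} Consider the arcs
\begin{equation}
 L=(-3\ell,0],\qquad X=(0,\ell],\qquad R=(\ell,4\ell],\qquad Y=(\ell,n].
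\end{equation}
By (a) and property (1) of the Appendix, there is a channel ${\cal R}$ from
$X^+\setminus X$ to $X^+$ with
\begin{equation}
 b\left({\cal R}(\varrho_{L\cup R}),\varrho_{L\cup X\cup R}\right)
 \leq2\epsilon .
 \label{rec}
\end{equation}
The arc $Y$ begins with $R$ and ends with $L+n$. Both $L$ and $L+n$ lie in
$R^\circ$. Let $W$ be the product of $\theta_n$ over the sites of $L$.
Applying (a), (c) and (a) in turn gives
\begin{equation}
 b\left(\varrho_{(L+n)\cup R},\,W\varrho_{L\cup R}W^\dagger\right)
 \leq3\epsilon .
 \label{ends}
\end{equation}

Now read the sites of $Y$ modulo $n$, so that $L+n$ becomes $L$. Apply to
$\varrho_Y$ the channel ${\cal R}$ conjugated by $W$. This channel still acts
only on $X^+\setminus X$, and it supplies the missing sites $X$. The result is
a state $\Xi$ on a ring of $n$ sites.

Divide the new ring into the two arcs
\begin{equation}
 X_1=(-2\ell,3\ell],\qquad X_2=(3\ell,n-2\ell].
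\end{equation}
Then $X_1^+=L\cup X\cup R$, and $X_2^+=(2\ell,n-\ell]$ is untouched by the
channel. Set $\tau_1=W\varrho_{X_1^+}W^\dagger$ and $\tau_2=\varrho_{X_2^+}$.
From (\ref{rec}) and (\ref{ends}),
\begin{equation}
 b(\Xi_{X_i^+},\tau_i)\leq5\epsilon,\qquad i=1,2 .
\end{equation}

(2) {\it Symmetrizing.} The closure of the group generated by the $v_g$ is
compact. Let $\bar\Xi$ be the Haar average of $\Xi$ under this group, acting
on all $n$ sites. It commutes with every $v_g^{\otimes n}$. By (b), and
because $\theta_n$ commutes with $v_g$, no element of the group moves $\tau_i$
by more than $\epsilon$. Convexity of $b^2$ gives
\begin{equation}
 b(\bar\Xi_{X_i^+},\tau_i)\leq6\epsilon .
\end{equation}

(3) {\it Purity.} By (a), in any purification of $\tau_i$ the arc $X_i$ is
decoupled from the purifying system up to $\epsilon$. The one-site unitaries
in $W$ do not affect this. Purify $\bar\Xi$ with a system ${\cal F}$. Property
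(2) of the Appendix shows that each of $X_1$ and $X_2$ is decoupled from
${\cal F}$ up to $\epsilon+3\cdot6\epsilon=19/60$.

By property (3), the largest eigenvalue of $\bar\Xi$ is at least
\begin{equation}
 \left[1-2\,(19/60)^2\right]^2>\frac12 .
\end{equation}
This eigenvalue is therefore simple, and its eigenvector spans the required
invariant ray. This proves Lemma 3.

We can now derive (\ref{first}). Let $m>1$, and assume $\Delta=E_1-E_0>0$. If
$N<18r$, then $\Delta\leq2NJ\leq648\,r^2J/N$, which is sufficient. Otherwise
take $\ell=\lfloor N/9\rfloor\geq2r$. The unique ground state satisfies (b)
and (c) exactly, with $v=u$ and $\theta_a=1$. Since $\omega$ is not trivial,
(a) must fail. By (\ref{split}) and $\ell+1>N/9$,
\begin{equation}
 \Delta<3600\cdot352\cdot9\;\frac{r^4\Lambda}{N}
 <1.2\times10^7\,\frac{r^4\Lambda}{N}.
\end{equation}

\section{The XYZ and the anisotropic $SU(m)$ Hamiltonians}
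For half-odd-integer spin, the rotations by $\pi$ about the three axes have
order $m=2$. The same holds for time reversal alone. So (\ref{first}) applies
to all the translation invariant finite-range chains of Ref.~\onlinecite{ot}.
In particular it applies to (\ref{xyz}) for all couplings. This includes the
transverse perturbations, which Ref.~\onlinecite{muetter} describes as having
a unique gapped ground state. That description is already excluded by
Ref.~\onlinecite{ot}; we now find that the second level obeys the same $1/N$
bound as for $J_1=J_2$.

For higher spin take $d=m$, and introduce the shift and clock matrices
\begin{equation}
 {\sf X}|j\rangle=|j+1\rangle,\qquad
 {\sf Z}|j\rangle=e^{2\pi ij/m}|j\rangle,\qquad
 W_a={\sf X}^{a_1}{\sf Z}^{a_2},
\end{equation}
with $j,a_1,a_2$ taken modulo $m$. The $W_a$ form a projective representation
of $Z_m\times Z_m$. Its order is $m$, because ${\sf X}^{\otimes n}$ and
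${\sf Z}^{\otimes n}$ commute only if $m$ divides $n$. Up to a constant, the
general nearest-neighbour Hamiltonian with this symmetry is
\begin{equation}
 H=\sum_{x=1}^N\sum_{a\neq0}J_a\,W_a(x)W_a^\dagger(x+1),\qquad
 J_{-a}=\overline{J_a}.
 \label{weyl}
\end{equation}
It has $m^2-1$ real couplings. For $m=2$ it is the XYZ ring. For equal
couplings it is the $SU(m)$ invariant permutation chain.\cite{sutherland}
Theorem 1 gives $m$ levels within $O(1/N)$ at every point of this family.

The comparison with Ref.~\onlinecite{muetter}, where
$H=\sum_{x,A}J_A\lambda_A(x)\lambda_A(x+1)$ is written in Gell-Mann matrices,
is as follows. Parameters are counted up to an overall scale.
\begin{itemize}
\item[(1)]
 For spin 1, that paper obtains two levels on a five parameter family,
 provided the fraction of sites with spin $0$ is neither zero nor one. This
 proviso is needed: if $J_8<0$ is the only coupling, the ground state is a
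 unique gapped product state. On the seven parameter family (\ref{weyl}) we
 obtain three levels, with no condition on the ground state. Both families
 contain the $SU(3)$ point, and neither contains the other.
\item[(2)]
 For spin $3/2$, it reports two levels on an eleven parameter family and three
 on a smaller one. On the fourteen parameter family (\ref{weyl}) we obtain
 four.
\item[(3)]
 Theorem 1 also covers new members of the Gell-Mann family itself. For spin
 $3/2$, in the labelling of Ref.~\onlinecite{muetter}, impose
 \begin{equation}
  J_4=J_{11},\quad J_5=J_{12},\quad J_6=J_9,\quad J_7=J_{10},\quad J_8=J_{15}.
 \end{equation}
 Then $H$ is invariant under the permutation $(14)(23)$ of the basis and under
 ${\rm diag}(1,1,-1,-1)$. These two matrices anticommute, so (\ref{first})
 holds. We may take $J_9\neq J_{10}$, in which case the charge
 $\sum_x\lambda_{15}(x)$ used for the twist is not conserved.
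\end{itemize}

The power of $N$ in Theorem 1 cannot be improved. For $J_1=J_2=1$, $J_3=0$ and
even $N$, the free fermion solution\cite{lsm} of (\ref{xyz}) has a unique
ground state and the gap $4\tan(\pi/2N)$. A change of the couplings by
$o(N^{-2})$ can remove the rotation symmetry, and it leaves the gap of order
$1/N$.

The number of levels cannot be improved either. The clock ferromagnet
$-\sum_x[{\sf Z}(x){\sf Z}^\dagger(x+1)+{\rm h.c.}]$ belongs to (\ref{weyl}).
It has exactly $m$ ground states and a gap that does not depend on $N$.

\section{The case of $q$ levels}
We now prove Theorem 2. The plan is to split the $q$ levels into pure phases,
which the symmetries permute, and to apply Lemma 3 to the tensor product of
the phases in one orbit. The last step is modelled on the transfer argument of
group cohomology.

Suppose that the theorem fails for some $q$ and $r$. Then there is a sequence
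of rings, none of them with $m$ dividing $q$, such that
\begin{equation}
 \frac{w}{\Delta}\to0,\qquad\frac{\Lambda}{N\Delta}\to0 .
 \label{seq}
\end{equation}
All other data, including $d$ and $G$, may vary along the sequence. Since
$\Delta\leq2NJ$ and $\Lambda\geq J$, we have $N\to\infty$.

We take all limits along a fixed free ultrafilter, so that every bounded
sequence in a finite dimensional space converges. If a quantity tends to zero
for every sequence of choices, it does so uniformly, because we may make a
nearly worst choice on each ring.

In this section an arc $I$ means a sequence of arcs whose size $\lim|I|/N$ is
positive. Two arcs are {\it separated} if they are disjoint and both arcs
between them have positive size. An operator means a norm-bounded sequence of
operators.

Identify the range of $P$ with ${\bf C}^q$ on every ring, and define
\begin{equation}
 {\cal E}(X)=\lim PXP,\qquad
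 {\cal S}(I)=\{{\cal E}(X):X\mbox{ is supported in }I\}.
\end{equation}
Each ${\cal S}(I)$ is a linear space of $q\times q$ matrices, closed under
adjoints.

Let $O$ be supported in the union of separated arcs $A$ and $B$. Let it act on
the arc $A$ of one copy of the ring and on the arc $B$ of a second copy.
Compress with $P\otimes P$, and call the limit ${\cal E}_2(O)$. Thus
${\cal E}_2(XY)={\cal E}(X)\otimes{\cal E}(Y)$ for $X$ supported in $A$ and
$Y$ in $B$. By (\ref{seq}), the right-hand side of (\ref{lem2}) tends to zero.
Lemma 2 and (\ref{fvg}) therefore give
\begin{equation}
 {\cal E}_2(O)=0\quad\Longrightarrow\quad{\cal E}(O)=0 .
 \label{impl}
\end{equation}

(1) {\it Clustering.} For $X$ and $Y$ as above we claim that
\begin{equation}
 {\cal E}(XY)={\cal E}(X)\,{\cal E}(Y).
 \label{cluster}
\end{equation}
We use the standard energy filter.\cite{locality} Choose a Schwartz function
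$f$ such that $\int f(t)e^{i\nu t}dt$ equals $1$ for $|\nu|\leq1/4$ and $0$
for $|\nu|\geq1/2$. Put
\begin{equation}
 \tilde X=\int f(t)\,X(t/\Delta)\,dt,\qquad X(t)=e^{itH}Xe^{-itH}.
\end{equation}
As soon as $w\leq\Delta/4$, we have $P\tilde X=PXP$.

The Lieb-Robinson bound\cite{lr,locality} states that for every $O'$ supported
at distance at least $D$ from $A$,
\begin{equation}
 \|[X(t),O']\|\leq2N\,\|X\|\,\|O'\|\,e^{cJ|t|-D},
\end{equation}
where $c$ depends only on $r$. Enlarge $A$ at both ends, by a positive size,
to an arc $A'$ which is still separated from $B$. Let $X'$ be the average of
$\tilde X$ over conjugation by all unitaries on the complement of $A'$. Then
$X'$ is supported in $A'$. Since $J/\Delta=o(N)$ and $f$ is integrable,
$\|\tilde X-X'\|\to0$.

It follows that ${\cal E}(X-X')=0$. By (\ref{impl}) for the pair $A',B$, also
${\cal E}((X-X')Y)=0$. Hence
${\cal E}(XY)={\cal E}(\tilde XY)={\cal E}(X){\cal E}(Y)$, as claimed. Since
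$XY=YX$, the spaces ${\cal S}(A)$ and ${\cal S}(B)$ commute.

(2) {\it Short arcs give a commutative algebra.} Put $s=1/[4(q^2+1)]$. An arc
$I$ of size at most $3s$ has $q^2+1$ pairwise separated translates $I_j$. By
translation invariance, the spaces ${\cal S}(I_j)$ are unitarily conjugate to
${\cal S}(I)$.

If ${\cal S}(I)$ were not commutative, we could choose
$\alpha_j,\beta_j\in{\cal S}(I_j)$ with $[\alpha_j,\beta_j]\neq0$. By step
(1), $[\alpha_i,\beta_j]=0$ for $i\neq j$. The $\alpha_j$ would then be
$q^2+1$ linearly independent $q\times q$ matrices, which is impossible.

Two arcs of size at most $s$ are either separated or contained in one arc of
size at most $3s$. So the spaces ${\cal S}(I)$ of all arcs of size at most $s$
generate a commutative $*$-algebra ${\cal Z}$. Let $P_z$ be its minimal
projections; there are at most $q$ of them.

Choose a unit vector $\psi_z$ in the range of each $P_z$. We regard it as a
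state on every ring of the sequence, with marginals $\rho^z_I$. Every element
of ${\cal Z}$ acts as a scalar on the range of $P_z$. Therefore, on arcs of
size at most $s$, all unit vectors in this range have asymptotically the same
marginals in trace norm.

(3) {\it Each phase decouples.} Let $A$ have size at most $s$, let $B$ be
separated from $A$, and let $O$ be supported in $A\cup B$.

Apply a linear functional to the second factor of ${\cal E}_2(O)$. The result
is ${\cal E}(X)$ for an operator $X$ supported in $A$. Indeed, $X$ is obtained
by applying a uniformly bounded functional to the $B$ factor of $O$. The same
holds with the factors exchanged. Hence ${\cal E}_2(O)$ lies in
${\cal S}(A)\otimes{\cal S}(B)$, and we can write it as a finite sum
$\sum_i{\cal E}(X_i)\otimes{\cal E}(Y_i)$. By (\ref{impl}) and
(\ref{cluster}),
\begin{equation}
 {\cal E}(O)=\sum_i{\cal E}(X_i)\,{\cal E}(Y_i).
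\end{equation}
Each ${\cal E}(X_i)$ is a scalar on the range of $P_z$, so
\begin{equation}
 \langle\psi_z|{\cal E}(O)|\psi_z\rangle=
 \langle\psi_z\otimes\psi_z|{\cal E}_2(O)|\psi_z\otimes\psi_z\rangle .
\end{equation}
As $O$ was arbitrary, this means
\begin{equation}
 \|\rho^z_{A\cup B}-\rho^z_A\otimes\rho^z_B\|_1\to0 .
 \label{phase}
\end{equation}

(4) {\it The symmetries permute the phases.} For $\gamma=(g,a)$ in
$G\times{\bf Z}$ put $U_\gamma=U_gT^a$. This operator preserves the range of
$P$. For any sequence of elements $\gamma$, the restrictions of $U_\gamma$
converge to a unitary or antiunitary operator on ${\bf C}^q$. Conjugation by
it maps ${\cal S}(I)$ onto ${\cal S}(I+a)$. So it preserves ${\cal Z}$ and
permutes the $P_z$.

Consequently there are permutations $z\mapsto\gamma z$ on each ring with
\begin{equation}
 \sup_{\gamma}\max_z\|U_\gamma P_zU_\gamma^{-1}-P_{\gamma z}\|\to0 .
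\end{equation}
Distinct $P_z$ are at distance one. Once the supremum is below $1/3$, the
permutations are therefore unique, define an action of $G\times{\bf Z}$, and
preserve the ranks of the $P_z$. Moreover $U_\gamma\psi_z$ lies asymptotically
in the range of $P_{\gamma z}$. By step (2), for arcs of size at most $s$,
\begin{equation}
 \|\rho^{\gamma z}_{I+a}-u_g\,\rho^z_I\,u_g^{-1}\|_1\to0 .
 \label{cov}
\end{equation}

(5) {\it Counting.} Let $\ell=\lfloor sN/10\rfloor$. The limit (\ref{cov}) is
uniform in $\gamma$ and in the arcs with $\ell\leq|I|\leq7\ell$. The limit
(\ref{phase}) is uniform in the pairs $X,X^\circ$ with
$\ell\leq|X|\leq5\ell$. By (\ref{fvg}) we can thus fix one ring of the
sequence on which the action of step (4) exists and all the corresponding
Bures distances are at most $1/(60q)$.

Take an orbit of this action, with $\nu\leq q$ elements. Form
$\Psi=\bigotimes_z\psi_z$, where $z$ runs over the orbit. We view $\Psi$ as a
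state on one ring with sites of dimension $d^\nu$. Let $\pi(\gamma)$ be the
one-site unitary that moves the factor $z$ to the place $\gamma z$, and put
\begin{equation}
 v_g=\pi(g,0)\,u_g^{\otimes\nu},\qquad\theta_a=\pi(1,a).
\end{equation}
Permutations of the factors commute with $u_g^{\otimes\nu}$. Hence $v$ is a
projective representation with multiplier $\omega^\nu$, and $\theta_a$
commutes with every $v_g$.

The Bures distance is subadditive on tensor products. So (\ref{phase}) gives
condition (a) of Lemma 3, and (\ref{cov}) gives (b) and (c). We conclude that
$\omega^\nu$ is trivial, that is, $m$ divides $\nu$.

This holds for every orbit, and the rank of $P_z$ is constant on each orbit.
Therefore $m$ divides $q=\sum_z{\rm rank}\,P_z$, contrary to our assumption.
This proves Theorem 2, and with it (\ref{main}).

\section{Conclusion}
We asked whether the $1/N$ bound of Lieb, Schultz and Mattis requires a
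conserved charge. It does not. We summarize what has been shown and what has
not:
\begin{itemize}
\item[(1)]
 Translation invariance and an on-site projective representation of order $m$
 force $m$ levels into an interval of width $O(1/N)$. The group may be finite
 and may contain antiunitary elements. Nothing is assumed about the ground
 state or the parity of $N$.
\item[(2)]
 The rate $1/N$ and the number $m$ are optimal. The numerical constant in
 (\ref{first}) is large, and our proof does not make $C(m,r)$ explicit for
 $m>2$. We do not know the best dependence on $d$.
\item[(3)]
 A narrow band of $q$ lowest levels, lying below a gap much larger than $1/N$,
 has $q$ divisible by $m$.
\item[(4)]
 The whole family (\ref{weyl}), which extends the XYZ model to $m$ states per
 site, has $m$ low-lying levels.
\item[(5)]
 Like the twist construction, the theorems do not decide between a gapless
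 spectrum and degenerate ground states below a gap. They say nothing when
 $m=1$, as for the spin-1 Heisenberg chain, whose gap is established in
 Ref.~\onlinecite{haldane}. A fractional filling without a projective
 representation remains the domain of the twist.\cite{oya}
\end{itemize}

\appendix
\section{Some properties of the Bures distance}
For density matrices $\rho$ and $\sigma$ let
\begin{equation}
 b(\rho,\sigma)=\left(2-2\|\sqrt\rho\sqrt\sigma\|_1\right)^{1/2}.
\end{equation}
By Uhlmann's theorem,\cite{uhlmann} $b$ is the least norm distance between
purifications of $\rho$ and $\sigma$. One of the two purifications may be
prescribed, if the purifying space is large enough.

The following facts are standard.\cite{watrous} The function $b$ is a metric.
It does not increase under channels, is invariant under unitary and
antiunitary conjugation, and is subadditive on tensor products. Its square is
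convex in each argument, and
\begin{equation}
 b(\rho,\sigma)^2\leq\|\rho-\sigma\|_1\leq2\,b(\rho,\sigma).
 \label{fvg}
\end{equation}
For a projection $\Pi$, projecting a purification of $\rho$ shows that
\begin{equation}
 b\left(\rho,\frac{\Pi\rho\Pi}{{\rm Tr}\,\Pi\rho}\right)^2
 \leq2-2\sqrt{{\rm Tr}\,\Pi\rho}.
 \label{gentle}
\end{equation}

We say that $X$ is decoupled from ${\cal F}$ up to $\epsilon$ if
$b(\rho_{X{\cal F}},\rho_X\otimes\rho_{\cal F})\leq\epsilon$. Suppose that
this holds in a pure state $\Psi$ of three systems $X,C,{\cal F}$. Uhlmann's
theorem then gives an isometry $V$ from $C$ to two systems $C_1,C_2$, and unit
vectors $\chi,\chi'$, with
\begin{equation}
 \|V\Psi-\chi_{XC_1}\otimes\chi'_{C_2{\cal F}}\|\leq\epsilon .
 \label{factor}
\end{equation}
Sec.~III uses three consequences.
\begin{itemize}
\item[(1)]
 {\it Recovery.}\cite{sw} There is a channel ${\cal R}$ from $C$ to $XC$ with
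 $b({\cal R}(\rho_{C{\cal F}}),\Psi)\leq2\epsilon$.

 To construct it, apply $V$, discard $C_1$, and adjoin $\chi$. By
 (\ref{factor}) the result is within $\epsilon$ of $\chi\otimes\chi'$, and so
 within $2\epsilon$ of $V\Psi$. Then apply a channel that undoes $V$.
\item[(2)]
 {\it Stability.} Let $\rho'_{XC}$ be within $\delta$ of $\rho_{XC}$. In any
 purification of $\rho'_{XC}$, the system $X$ is decoupled up to
 $\epsilon+3\delta$ from the purifying system, and from any part of it.

 Indeed, all purifications are related by isometries on the purifying system,
 so we may choose two at distance at most $\delta$. The joint marginal on $X$
 and the purifying system then changes by at most $\delta$. So does each of
 the two separate marginals.
\item[(3)]
 {\it Purity.} If $C$ is also decoupled from ${\cal F}$ up to $\epsilon$, the
 largest eigenvalue $\mu$ of $\rho_{XC}$ satisfies $\sqrt\mu\geq1-2\epsilon^2$.

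 To see this, consider the marginal of $V\Psi$ on $C_2{\cal F}$. By
 (\ref{factor}) it is within $\epsilon$ of $\chi'$. By the additional
 hypothesis it is within $\epsilon$ of a product $\sigma\otimes\rho_{\cal F}$.
 Hence $b(\chi',\sigma\otimes\rho_{\cal F})\leq2\epsilon$. Since
 $\rho_{\cal F}$ and $\rho_{XC}$ have the same nonzero eigenvalues,
 \begin{equation}
  1-2\epsilon^2\leq
  \langle\chi'|\sigma\otimes\rho_{\cal F}|\chi'\rangle^{1/2}\leq\sqrt\mu .
 \end{equation}
\end{itemize}

\end{document}
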